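\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\IND}{\Gamma\text{-}\mathrm{IND}}
\newcommand{\GIND}{\Gamma\text{-}\mathrm{GIND}^{R}}
\newcommand{\cnf}{\mathit{CNF}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\sk}{\mathit{sk}}
\newcommand{\skA}{\sk^{\forall}}
\newcommand{\skE}{\sk^{\exists}}

\title{Ground induction and term-generated models\\in saturation theorem proving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Hetzl and Vierling have shown that a saturation-based prover with induction for ground instances of Skolem-free formulas is exactly as strong as the corresponding induction schema with parameters.
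  We give a short model-theoretic proof of this theorem in its full generality.
  The cut elimination and the proof transformations of the original argument are replaced by restricting a model to the values of its ground terms.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Automated reasoning about numbers and data structures often requires induction, and several provers supply it from within a saturation loop \cite{Cru17,RV19,HHK20}.
Such a prover selects a formula, forms its induction axiom, Skolemizes the axiom, and keeps the resulting clauses.
The Skolem symbols created in this way may enter later induction formulas.
The language available for induction thus grows during the search, and it is not evident which first-order theory describes the strength of the prover.

Hetzl and Vierling \cite{HV23} determined this theory for a rule that takes a formula from a Skolem-free set \(\Gamma\) and replaces its parameters by ground terms.
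Their main theorem \cite[Theorem~5.23]{HV23} says that a sound and refutationally complete system with this rule proves \(\varphi\) from \(T\) precisely when \(\varphi\) follows from \(T\) and the induction axioms for \(\Gamma\), parameters included.
On this basis they derive unprovability results for the methods of \cite{RV19,HHK20}.

The substantial half of the theorem is that ground terms can simulate parameters.
In \cite[Proposition~5.21]{HV23} this is shown in a sequent calculus with equality.
The induction axioms are partially prenexed and the non-atomic cuts are eliminated.
Then, by induction on the number of strong quantifier inferences, one such inference at a time is permuted to the bottom of the proof and the remaining proof is partially Skolemized.
An iterated operator on theories connects the outcome with the prover.

In this article we give a proof that needs none of these steps (see Theorem~\ref{thm:main}).
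If there is no refutation, then the clauses that the induction rule can generate have a common model.
Since clauses are universal, they remain true in the substructure formed by the values of the ground terms.
In that substructure every parameter is the value of a ground term, so induction with parameters holds.

The tools are classical.
Passing to a term-generated substructure is the usual semantic route to Herbrand's theorem; see \cite{Hod93} for background on Skolem hulls.
Substructures of definable elements serve a similar purpose in the comparison of arithmetical schemata with and without parameters \cite{KPD88,Kol19}, and Avigad \cite{Avi02} systematically replaces proof-theoretic conservation arguments by models of universal theories.
The theorem and its setting are due to Hetzl and Vierling, and our treatment of the easy direction is a semantic version of theirs.
Our contribution is the proof of the other direction.
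The numbering above and our comparison refer to the arXiv version of \cite{HV23}, which contains the only proof known to us.
We have not been able to compare with the full texts of the journal version or of the related accounts \cite{Vie,Het25}.

Section~\ref{sec:preliminaries} fixes the notation and proves the textbook facts about Skolemization that we need.
Section~\ref{sec:saturation} defines saturation systems and the induction rule.
Section~\ref{sec:proof} contains the proof of the theorem, which uses no result of \cite{HV23}.

\section{Preliminary Definitions}
\label{sec:preliminaries}

The definitions in this section and the next are those of \cite{HV23}.

\subsection{Formulas, theories, and clauses}

Our logic is classical first-order logic with equality and one sort.
Substitution avoids the capture of variables, and \(A \rightarrow B\) is treated as \(\neg A \vee B\).
A theory is a set of sentences, and \(+\) denotes the addition of axioms.
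A clause is a finite set of literals, read as the universal closure of their disjunction; the empty clause is \(\Box\).
For a formula, theory, or clause set \(X\) we write \(L(X)\) for the set of non-logical symbols occurring in \(X\).
A term is ground if it contains no variables.

We use two standard theorems (see, e.g., \cite{Hod93} for the second).
By soundness and completeness of first-order logic, \(T \vdash \varphi\) if and only if \(T + \neg\varphi\) has no model.
By compactness, a set of sentences has a model if each of its finite subsets has one.

\subsection{Skolemization}

Each formula \((Qx)F\) with \(Q \in \{\forall, \exists\}\) has its own Skolem symbol \(\mathfrak{s}_{(Qx)F}\), whose arity is the number of free variables of \((Qx)F\).
For a language \(L\) let
\[
  \sk^{0}(L) \coloneqq L, \qquad
  \sk^{i+1}(L) \coloneqq \sk^{i}(L) \cup \{ \mathfrak{s}_{(Qx)F} \mid \text{\(F\) is an \(\sk^{i}(L)\) formula} \},
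\]
and \(\sk^{\omega}(L) \coloneqq \bigcup_{i < \omega} \sk^{i}(L)\).
We call \(L\) Skolem-free if it contains no symbol \(\mathfrak{s}_{(Qx)F}\) with \(F\) an \(\sk^{\omega}(L)\) formula.

\begin{definition}
  Let \(\overline{Q}\) be the quantifier dual to \(Q\).
  The maps \(\skE\) and \(\skA\) fix atoms, commute with \(\wedge\) and \(\vee\), and satisfy
  \begin{align*}
    \sk^{Q}(\neg F) & \coloneqq \neg \sk^{\overline{Q}}(F), \\
    \sk^{Q}((\overline{Q}x)F) & \coloneqq (\overline{Q}x)\sk^{Q}(F), \\
    \sk^{Q}((Qx)F(x,\vec{y})) & \coloneqq \sk^{Q}(F(\mathfrak{s}_{(Qx)F}(\vec{y}), \vec{y})),
  \end{align*}
  where \(\vec{y}\) lists the free variables of \((Qx)F\).
\end{definition}

For a sentence \(A\), the sentence \(\skE(A)\) has \(\forall\) only in positive and \(\exists\) only in negative positions, so it is equivalent to a universal sentence.
We fix a function \(\cnf\) that turns it into a logically equivalent finite clause set with the same non-logical symbols.
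For a sentence \(A\) and a theory \(U\) we abbreviate
\[
  \cl(A) \coloneqq \cnf(\skE(A)), \qquad
  \cl(U) \coloneqq \cnf(\skE(U)) = \bigcup_{A \in U} \cl(A).
\]

\begin{lemma}
  \label{lem:skolem}
  \leavevmode
  \begin{enumerate}[label=(\roman*)]
  \item Every sentence \(A\) satisfies \(L(A) \subseteq L(\cl(A))\) and \(\cl(A) \models A\).
  \item If \(L\) is Skolem-free, then every \(L\) structure has an expansion \(M\) to \(\sk^{\omega}(L)\) such that \(M \models A\) implies \(M \models \cl(A)\) for all \(\sk^{\omega}(L)\) sentences \(A\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Neither \(\skE\) nor \(\cnf\) removes a non-logical symbol.
  The implications
  \begin{equation}
    \label{eq:skolem}
    F(\mathfrak{s}_{(\exists x)F}(\vec{y}), \vec{y}) \rightarrow (\exists x)F,
    \qquad
    (\forall x)F \rightarrow F(\mathfrak{s}_{(\forall x)F}(\vec{y}), \vec{y})
  \end{equation}
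  are valid.
  Hence \(\skE(A) \rightarrow A\) and \(A \rightarrow \skA(A)\) are valid for all formulas \(A\), by simultaneous induction on the number of connectives and quantifiers.
  Indeed, the removal of a quantifier is covered by \eqref{eq:skolem}, negation exchanges the two claims, and the other cases hold because \(\wedge\), \(\vee\), \(\forall\), \(\exists\) are monotone.

  (ii) We interpret the new symbols of \(\sk^{i+1}(L)\) after those of \(\sk^{i}(L)\).
  The value of \(\mathfrak{s}_{(\exists x)F}\) at \(\vec{a}\) is some \(b\) with \(F(b,\vec{a})\), and the value of \(\mathfrak{s}_{(\forall x)F}\) at \(\vec{a}\) is some \(b\) with \(\neg F(b,\vec{a})\); if there is no such \(b\), the value is arbitrary.
  As \(L\) is Skolem-free, all Skolem symbols of \(\sk^{\omega}(L)\) formulas are interpreted in this way.
  In the resulting structure \(M\) the implications \eqref{eq:skolem} are equivalences, so the same induction shows that \(A\), \(\skE(A)\), and \(\skA(A)\) are equivalent in \(M\).
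\end{proof}

\subsection{Induction}

Let \(L_{0}\) consist of the constant \(0\) and the unary function symbol \(s\).
When we write \(\gamma(x,\vec{z})\), the parameters \(\vec{z}\) are the free variables of \(\gamma\) other than \(x\).

\begin{definition}
  The induction axiom \(I_{x}\gamma\) of a formula \(\gamma(x,\vec{z})\) is
  \[
    (\forall \vec{z})\Big( \big(\gamma(0,\vec{z}) \wedge (\forall x)(\gamma(x,\vec{z}) \rightarrow \gamma(s(x),\vec{z}))\big) \rightarrow (\forall x)\gamma(x,\vec{z}) \Big).
  \]
  For a set of formulas \(\Gamma\) we put \(\IND \coloneqq \{ I_{x}\gamma \mid \gamma(x,\vec{z}) \in \Gamma \}\).
\end{definition}
For ground terms \(\vec{t}\), the parameter-free axiom \(I_{x}\gamma(x,\vec{t})\) is thus the instance of \(I_{x}\gamma\) in which \(\vec{t}\) is substituted for \(\vec{z}\).

\section{Saturation-based systems and induction}
\label{sec:saturation}

A prover is described by the steps in which it may enlarge its clause set.

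\begin{definition}
  A saturation system \(\mathcal{S}\) is a set of inferences \(\mathcal{C}/\mathcal{B}\), where \(\mathcal{C}\) is a clause set and \(\mathcal{B}\) is a finite clause set.
  A deduction from \(\mathcal{D}_{0}\) is a sequence \(\mathcal{D}_{0}, \dots, \mathcal{D}_{n}\) in which \(\mathcal{D}_{i+1} = \mathcal{D}_{i} \cup \mathcal{B}_{i}\) for some inference \(\mathcal{D}_{i}/\mathcal{B}_{i}\) of \(\mathcal{S}\).
  It refutes \(\mathcal{D}_{0}\) if \(\Box \in \mathcal{D}_{n}\).

  The system is sound if every deduction satisfies \(L(\mathcal{D}_{n}) \subseteq L(\mathcal{D}_{0})\) and \(\mathcal{D}_{0} \models \mathcal{D}_{n}\).
  It is refutationally complete if it refutes every clause set that has no model.
\end{definition}

\begin{definition}
  For a set of formulas \(\Gamma\), the ground induction rule \(\GIND\) consists of the inferences
  \[
    \frac{\mathcal{C}}{\cl(I_{x}\gamma(x,\vec{t}))},
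  \]
  where \(\mathcal{C}\) is any clause set, \(\gamma(x,\vec{z}) \in \Gamma\), and \(\vec{t}\) are ground \(L(\mathcal{C})\) terms.
  The system \(\mathcal{S} + \GIND\) has the inferences of both \(\mathcal{S}\) and \(\GIND\).
\end{definition}

\section{Ground terms and induction parameters}
\label{sec:proof}

We now show that \(\cl(U)\) has no refutation exactly when \(U + \IND\) has a model.
One direction expands a model by Skolem functions, and the other restricts a model to its ground terms.

\begin{proposition}
  \label{pro:sound}
  Let \(L \supseteq L_{0}\) be Skolem-free, \(U\) an \(L\) theory, \(\Gamma\) a set of \(L\) formulas, and \(\mathcal{S}\) a sound saturation system.
  If \(U + \IND\) has a model, then \(\mathcal{S} + \GIND\) does not refute \(\cl(U)\).
\end{proposition}
\begin{proof}
  Expand an \(L\) structure satisfying \(U + \IND\) to a structure \(M\) as in Lemma~\ref{lem:skolem}(ii).
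  Then \(\cl(U)\) consists of \(\sk^{\omega}(L)\) clauses true in \(M\).
  An inference of \(\mathcal{S}\) preserves this property by soundness.
  So does an induction inference: \(I_{x}\gamma(x,\vec{t})\) is an \(\sk^{\omega}(L)\) instance of \(I_{x}\gamma\), hence it is true in \(M\), and so are its clauses.
  Therefore \(\Box\) is never derived.
\end{proof}

\begin{proposition}
  \label{pro:complete}
  Let \(U\) be a theory with \(0 \in L(U)\), \(\Gamma\) a set of formulas, and \(\mathcal{S}\) a refutationally complete saturation system.
  If \(\mathcal{S} + \GIND\) does not refute \(\cl(U)\), then \(U + \IND\) has a model.
\end{proposition}
\begin{proof}
  Call a clause set \emph{reachable} if it is obtained from \(\cl(U)\) by finitely many induction inferences, and let \(\mathcal{K}\) be the union of all reachable sets.
  An induction inference remains applicable when its premise is enlarged, so two such deductions can be carried out one after the other.
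  Hence any finitely many clauses of \(\mathcal{K}\) lie in one reachable set.
  This has two consequences.
  \begin{enumerate}[label=(\alph*)]
  \item \(\mathcal{K}\) has a model.
    Otherwise, by compactness, some reachable set has none.
    Then \(\mathcal{S}\) refutes that set, and so \(\mathcal{S} + \GIND\) refutes \(\cl(U)\).
  \item \(\cl(I_{x}\gamma(x,\vec{t})) \subseteq \mathcal{K}\) for all \(\gamma(x,\vec{z}) \in \Gamma\) and all ground \(L(\mathcal{K})\) terms \(\vec{t}\).
    Indeed, the finitely many symbols of \(\vec{t}\) occur in one reachable set, to which we can apply the rule.
  \end{enumerate}
  By Lemma~\ref{lem:skolem}(i), \(L(\mathcal{K})\) contains the symbols of \(U\), in particular \(0\), and by (b) with \(\vec{t} = (0, \dots, 0)\) also those of \(\IND\).

  Take an \(L(\mathcal{K})\) structure satisfying \(\mathcal{K}\).
  The values of the ground terms form a non-empty set closed under all functions, and thus a substructure \(N\).
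  Clauses are universal, so \(N \models \mathcal{K}\).
  By Lemma~\ref{lem:skolem}(i) and (b), \(N\) satisfies \(U\) and all the sentences \(I_{x}\gamma(x,\vec{t})\) with \(\gamma(x,\vec{z}) \in \Gamma\) and \(\vec{t}\) ground.
  But every tuple of elements of \(N\) is the value of such a \(\vec{t}\).
  Hence \(N \models I_{x}\gamma\), and \(N\) is a model of \(U + \IND\).
\end{proof}

Together the two propositions give the theorem of Hetzl and Vierling.
As usual, a goal with free variables stands for its universal closure.

\begin{theorem}
  \label{thm:main}
  Suppose that \(L\) is a Skolem-free language, \(T\) is an \(L\) theory, \(\Gamma\) is a set of \(L\) formulas, and \(\varphi\) is an \(L\) sentence with \(L_{0} \subseteq L(T) \cup L(\varphi)\).
  For every sound and refutationally complete saturation system \(\mathcal{S}\),
  \[
    \text{\(\mathcal{S} + \GIND\) refutes \(\cnf(\skE(T + \neg\varphi))\)}
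    \quad \Longleftrightarrow \quad
    T + \IND \vdash \varphi.
  \]
\end{theorem}
\begin{proof}
  Let \(U \coloneqq T + \neg\varphi\), so that \(L_{0} \subseteq L(U) \subseteq L\).
  By Propositions~\ref{pro:sound} and~\ref{pro:complete}, the left-hand side holds if and only if \(U + \IND\) has no model.
  This is equivalent to the right-hand side.
\end{proof}

The passage to \(N\) cannot be skipped, because \(\mathcal{K}\) need not entail \(\IND\).

\begin{example}
  Let \(\Gamma = \{P(x,z)\}\) and let \(U\) consist of \((\forall z)P(0,z)\) and \((\forall x,z)P(s(x),z)\).
  On the domain \(\{0,b\}\) let every function symbol take only the value \(0\), and let \(P\) hold for all pairs except \((b,b)\).
  This structure satisfies \(U\).
  It satisfies the conclusion of every Skolemized ground induction axiom, since all ground terms denote \(0\).
  Hence it is a model of \(\mathcal{K}\), although \(I_{x}P(x,z)\) fails for \(z = b\).
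  Passing to \(N\) removes the element \(b\).
\end{example}

\section{Conclusion and Remarks}
\label{sec:conclusion}

Ground terms simulate induction parameters because a consistent clause set with a constant has a model in which ground terms name all elements.
Apart from the basic properties of Skolemization and compactness, this is all that Theorem~\ref{thm:main} requires.

Neither proposition looks inside the induction axiom.
Let \(L\) be Skolem-free, let \(U\) be an \(L\) theory in which some constant occurs, and let \(\Delta\) be any set of \(L\) formulas.
Consider the rule that adds \(\cl(\delta(\vec{t}))\) for \(\delta(\vec{z}) \in \Delta\) and ground terms \(\vec{t}\) of the current language.
The same two proofs show that a sound and refutationally complete system with this rule refutes \(\cl(U)\) if and only if \(U + \{(\forall \vec{z})\delta \mid \delta(\vec{z}) \in \Delta\}\) has no model.
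This covers, for instance, double induction and induction with larger steps.

Finally, the argument of \cite{HV23} describes a transformation of proofs.
Ours establishes the existence of a refutation without providing such a transformation.

\begin{thebibliography}{HHK+20}

\bibitem[Avi02]{Avi02}
J.~Avigad.
Saturated models of universal theories.
\emph{Annals of Pure and Applied Logic}, 118:219--234, 2002.

\bibitem[Cru17]{Cru17}
S.~Cruanes.
Superposition with structural induction.
In \emph{Frontiers of Combining Systems (FroCoS 2017)}. Springer, 2017.

\bibitem[HHK+20]{HHK20}
M.~Hajd\'u, P.~Hozzov\'a, L.~Kov\'acs, J.~Schoisswohl, and A.~Voronkov.
Induction with generalization in superposition reasoning.
In \emph{Intelligent Computer Mathematics (CICM 2020)}. Springer, 2020.

\bibitem[Het25]{Het25}
S.~Hetzl.
\emph{Logical Foundations of Inductive Theorem Proving}.
Lecture notes, TU Wien, 2025.

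\bibitem[HV23]{HV23}
S.~Hetzl and J.~Vierling.
Induction and Skolemization in saturation theorem proving.
\emph{Annals of Pure and Applied Logic}, 174:103167, 2023.
arXiv:2105.07734.

\bibitem[Hod93]{Hod93}
W.~Hodges.
\emph{Model Theory}.
Cambridge University Press, 1993.

\bibitem[KPD88]{KPD88}
R.~Kaye, J.~Paris, and C.~Dimitracopoulos.
On parameter free induction schemas.
\emph{Journal of Symbolic Logic}, 53(4):1082--1097, 1988.

\bibitem[Kol19]{Kol19}
E.~Kolmakov.
Local reflection, definable elements and 1-provability.
arXiv:1907.06464, 2019.

\bibitem[RV19]{RV19}
G.~Reger and A.~Voronkov.
Induction in saturation-based proof search.
In \emph{Automated Deduction (CADE 27)}. Springer, 2019.

\bibitem[Vie]{Vie}
J.~Vierling.
\emph{The limits of automated inductive theorem provers}.
Dissertation, TU Wien.

\end{thebibliography}

\end{document}
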